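\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Partial Schauder estimates]{Partial Schauder estimates for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the interior Schauder theory for $\det D^2u=f$ survives when $f$ is discontinuous in one direction. If $f$ lies between two positive constants and is H\"older continuous in $d-1$ variables, then $u\in C^{1,1}$, and all second derivatives of $u$ but one are H\"older continuous, with the same exponent, in all variables. In dimensions two and three, $f$ may be merely measurable in the last variable. In higher dimensions, bounded variation in that variable is enough. We deduce an extension of the J\"orgens--Calabi--Pogorelov theorem. We also show that regularity persists when $f$ jumps across a nearly flat $C^{1,\delta}$ interface, and that it can fail for a general one.
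\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with \textit{partial Schauder estimates} for the Monge--Amp\`ere equation
\begin{equation}\label{MA}
\det D^2u=f,\qquad \nu\le f\le \nu^{-1}.
\end{equation}
These are H\"older estimates for second derivatives of a convex solution $u$ in which $f$ has to be H\"older continuous in only some of the variables.

Let us fix the notation. We write a point of $\bR^d$, $d\ge2$, as $x=(x',t)$, where $x'=(x^1,\ldots,x^{d-1})$ and $t=x^d$. Directions in the hyperplane $\{t=0\}$ are called \textit{tangential}. The numbers $\delta,\nu\in(0,1)$ are fixed, $[f]_{\delta;\Omega}$ is the usual H\"older semi-norm, and
\[
[f]_{x',\delta;\Omega}:=\sup_{\substack{(x',t),(y',t)\in\Omega\\ x'\ne y'}}\frac{|f(x',t)-f(y',t)|}{|x'-y'|^\delta}.
\]
If $L$ is a linear elliptic operator with constant coefficients, then $[Lu]_{x',\delta}$ controls $[DD_{x'}u]_\delta$. This goes back to Fife \cite{Fife}. We prove the same for \eqref{MA}, namely the interior bounds
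\begin{equation*}
\tag{\textasteriskcentered}\label{PS}
N^{-1}I\le D^2u\le NI,\qquad [DD_{x'}u]_{\delta}+[D^2u]_{x',\delta}\le N.
\end{equation*}
For $d\le3$ the constant $N$ depends on $f$ only through $\nu$ and $[f]_{x',\delta}$. For $d\ge4$ it depends also on the total variation of $f$ in $t$. The remaining derivative $u_{tt}$ inherits the discontinuities of $f$, so no better conclusion is possible.

The linear theory is well developed. Dong and Kim \cite{DK11,DK19} proved partial Schauder estimates for equations whose coefficients are irregular in some variables. Dong \cite{Dong} obtained the analogue of \eqref{PS} for coefficients measurable in one spatial variable, a case that arises for laminates and composite materials; see also \cite{LV}. Tian and Wang \cite{TW} treated linear equations and, under additional hypotheses, some fully nonlinear ones.

For \eqref{MA}, the basic result is Caffarelli's interior $C^{2,\delta}$ estimate for $f\in C^\delta$ \cite{Ca90b}, extended to Dini continuous $f$ by Jian and Wang \cite{JW}. For measurable $f$ one has $C^{1,\alpha}$ and $W^{2,1}$ estimates \cite{Ca91,DF}. Wang's examples \cite{Wang} show that $u\notin C^{1,1}$ can occur even when $f$ is continuous. We know of no earlier interior $C^{1,1}$ estimate for $d\ge3$ that allows $f$ to have large jumps, not even when $f$ takes one value on each side of a hyperplane.

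The difficulty is that freezing $x'$ leads to the equation $\det D^2u=f(t)$, which is not a perturbation of $\det D^2u=1$. Pogorelov's estimate bounds $D^2_{x'}u$ from above, but it does not exclude behavior like $|x'|^a+|t|^b$ with $b<2<a$. Such behavior does occur for a two-valued $f$ once the interface is allowed to bend; see Theorem \ref{thm4}. The main new ingredient is an interior \textit{lower} bound for $D_{x'}^2u$ in dimension three, which involves no derivative of $f$ (Lemma \ref{lem3d}). It comes from a maximum principle for the partial Legendre transform. In the plane this transform linearizes the equation, as was exploited in \cite{DS}; for $d=3$ the transformed equation is still fully nonlinear. In higher dimensions we use instead the monotonicity formula of Collins and Tong \cite{CT}.

Several other ideas are borrowed. Pogorelov's estimate in a single direction appears in \cite{Ca96}. Second differences were combined with the Harnack inequality of Caffarelli and Guti\'errez \cite{CG} by Caffarelli and Li \cite{CL}. Our perturbation argument follows the schemes of Caffarelli \cite{Ca90b} and Savin \cite{Savin}, with quadratic polynomials replaced by functions that are polynomial only in $x'$, as in \cite{DK11}. We do not know whether the assumption of bounded variation can be dropped when $d\ge4$.

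The main results are stated in Sect.~\ref{sec:m}. In Sect.~\ref{sec:b} we study blow-ups of solutions of $\det D^2u=f(t)$. The Schauder estimates and the Liouville theorem are proved in Sect.~\ref{sec:s}. Curved interfaces are treated in Sect.~\ref{sec:c}.

\section{Main Results}\label{sec:m}

By a \textit{solution} we always mean a convex Alexandrov solution of \eqref{MA}, where $f$ is a Borel function with values in $[\nu,\nu^{-1}]$. Let $\Omega\subset\bR^d$ be a bounded convex open set, let $\Omega'\Subset\Omega$ be open and nonempty, and let $u\in C(\overline\Omega)$ be the solution of
\begin{equation}\label{DP}
\det D^2u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
We call a constant \textit{universal} if it depends only on $d$, $\nu$, $\delta$, the diameter of $\Omega$, the distance from $\Omega'$ to $\partial\Omega$, and the number $K$ appearing below.

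\begin{theorem}\label{thm1}
Let $d=2$ or $d=3$, and assume that $[f]_{x',\delta;\Omega}\le K$. Then $u\in C^{1,1}(\Omega')$, and there is a universal constant $N$ such that
\begin{equation}\label{est}
N^{-1}I\le D^2u\le NI\ \text{ in }\Omega',\qquad
[DD_{x'}u]_{\delta;\Omega'}+[D^2u]_{x',\delta;\Omega'}\le N.
\end{equation}
\end{theorem}

Here and below $D^2u$ stands for a suitable representative of the Hessian.

\begin{theorem}\label{thm2}
Let $d\ge4$. Assume that $[f]_{x',\delta;\Omega}\le K$ and that, for each $x'$, the total variation of $f(x',\cdot)$ is at most $K$. Then the conclusion of Theorem \ref{thm1} holds.
\end{theorem}

In particular, $f$ may jump across any finite number of parallel hyperplanes, and the estimate does not depend on the distances between them.

\begin{remark}
The boundary condition serves only to guarantee strict convexity. By restricting to sections, one sees that both theorems apply locally to any strictly convex solution. For example, let $d\le3$, and consider the optimal transport map $Du$ from a density $f$ on a bounded domain to a H\"older continuous density $g$ on a bounded convex domain. Assume that both densities lie between positive constants. By \cite{Ca92}, $u$ is a strictly convex $C^{1,\alpha}$ solution of $\det D^2u=f/g(Du)$. Thus $Du$ is locally bi-Lipschitz as soon as $f$ is H\"older continuous in $x'$.
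\end{remark}

A \textit{profile} is a Borel function $\phi:\bR\to[\nu,\nu^{-1}]$. For a profile $\phi$ we put $\Phi(t)=\int_0^t(t-s)\phi(s)\,ds$. A \textit{model} with profile $\phi$ is a function
\begin{equation}\label{model}
P(x)=\tfrac12\big\langle A(x'-t\xi),x'-t\xi\big\rangle+\frac{\Phi(t)}{\det A}+\ell(x),
\end{equation}
where $A$ is a positive definite matrix of order $d-1$, $\xi\in\bR^{d-1}$, and $\ell$ is affine. Equivalently, $P$ is a solution of $\det D^2P=\phi(t)$ in $\bR^d$ which is the sum of a quadratic polynomial and a function of $t$. The \textit{standard model} is $P_\phi:=|x'|^2/2+\Phi(t)$.

\begin{theorem}\label{thm3}
Let $\phi$ be a profile. If $d\ge4$, assume that $\phi$ has bounded variation on $\bR$. Then every solution of $\det D^2u=\phi(t)$ in $\bR^d$ is a model.
\end{theorem}

For constant $\phi$ this is the theorem of J\"orgens, Calabi, and Pogorelov.

For linear equations, a jump of the coefficients across a $C^{1,\delta}$ interface does no harm \cite{LV}. For the Monge--Amp\`ere equation the situation is different.

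\begin{theorem}\label{thm4}
Let $d\ge2$ and $\psi\in C^1(\bR^{d-1})$. Let $f=f_+$ in $\{t>\psi(x')\}$ and $f=f_-$ elsewhere, where $\nu\le f_\pm\le\nu^{-1}$ and $[f_\pm]_{\delta;\Omega}\le K$.
\begin{enumerate}[i)]
\item There are universal constants $\epsilon,N>0$ such that, if $[D\psi]_{\delta;\bR^{d-1}}\le\epsilon$, then $N^{-1}I\le D^2u\le NI$ in $\Omega'$, and $[D^2u]_{\delta/d}\le N$ on the part of $\Omega'$ on either side of the interface.
\item The smallness condition cannot be removed. For every $\delta\in(0,1)$ there are positive constants $c,f_+,f_-$ such that, with $\psi(x')=c|x^1|^{1+\delta}$, the equation $\det D^2u=f$ has a strictly convex solution in $\bR^d$ which is not $C^{1,1}$ near the origin.
\end{enumerate}
\end{theorem}

The right-hand side in ii) depends only on $x^1$ and $t$. So the $C^{1,1}$ bound in Theorems \ref{thm1} and \ref{thm2} does not allow a second irregular variable. This can also be seen from \cite{Wang}.

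\section{The proofs: Blow-ups}\label{sec:b}

If $\ell$ is a supporting affine function of $u$ at $x_0$, the \textit{section} of height $h$ is $S_h(x_0)=\{u<\ell+h\}$. We write $S_h=S_h(0)$. An invertible linear map $T$ is \textit{admissible} if the last coordinate of $Tx$ equals $\tau t$ for some $\tau=\tau(T)>0$. If $|\det T|=h^{d/2}$, then $h^{-1}u(Tx)$ is a solution with right-hand side $f(Tx)$. Admissible rescalings of this kind preserve the class of right-hand sides depending only on $t$, and the class of models.

We use the following standard facts. For (M1)--(M3) see \cite{Ca90a,Ca90b,Ca91,Fi}, and for (M4) see \cite{CG,Le}.

\begin{enumerate}[(M1)]
\item The solution of \eqref{DP} is strictly convex. There are universal $N,\sigma>0$ such that $S_h(x_0)\subset B_{Nh^\sigma}(x_0)\Subset\Omega$ for $x_0\in\Omega'$ and $h\le1/N$. A solution in $\bR^d$ is strictly convex and its sections are bounded, with $|S_h|\le N(d,\nu)h^{d/2}$. Strictly convex solutions are $C^1$, and they are smooth wherever $f$ is smooth.
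\item If $S_h(x_0)$ is compactly contained in the domain, there is a linear map $T$ with $|\det T|=h^{d/2}$ and
\[
TB_{1/R}\subset S_h(x_0)-x_0\subset TB_R,\qquad R=R(d,\nu).
\]
Composing with an orthogonal map, we take $T$ admissible. We say that $h^{-1}(u-\ell)(x_0+Tx)$, on the set where it is less than $1$, is a \textit{normalized} solution.
\item Every sequence of normalized solutions has a subsequence that converges locally uniformly to a normalized solution, with weak* convergence of the right-hand sides. If $u$ is strictly convex and $h\to0$, then a subsequence of the rescalings in (M2) converges locally uniformly to a solution in $\bR^d$.
\item There are $\theta_0,\epsilon_*\in(0,1)$ and $N$, depending only on $d$ and $\nu$, with the following property. Let $u$ be a smooth solution, let $S_{2h}(x_0)$ be compactly contained in its domain, and let $(u^{ij})=(D^2u)^{-1}$. If $v\ge0$ and $u^{ij}v_{ij}\le0$ in $S_h(x_0)$, then for $S=S_{\theta_0h}(x_0)$ and all $\lambda>0$,
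\[
|\{v>\lambda\}\cap S|\le N\big(\lambda^{-1}\inf\nolimits_Sv\big)^{\epsilon_*}|S|.
\]
\end{enumerate}

Suppose that $u$ is strictly convex and $f=f(t)$. We may mollify $f$ in $t$ and solve the Dirichlet problem in a section of $u$ with the same boundary values. This gives smooth solutions that converge to $u$ locally in $C^1$. We refer to them as \textit{smooth approximations} of $u$.

Let $u$ be a strictly convex solution near the origin with $u\ge0=u(0)$. A \textit{blow-up} of $u$ is a locally uniform limit in $\bR^d$ of functions $h_k^{-1}u(T_kx)$, where the $T_k$ are admissible, $T_k\to0$, and $|\det T_k|=h_k^{d/2}$. Blow-ups exist by (M3). By a diagonal argument, a blow-up of a blow-up of $u$ is again a blow-up of $u$. The goal of this section is the following result.

\begin{proposition}\label{prop:b}
Let $u$ be a strictly convex solution of $\det D^2u=f(t)$ near the origin, with $u\ge0=u(0)$. Assume that $d\le3$, or that $f$ has one-sided limits at $0$. Then some blow-up of $u$ is a standard model.
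\end{proposition}

We first recall Pogorelov's estimate, in order to make clear that it does not involve derivatives of $f$ in $t$.

\begin{lemma}\label{lem:pog}
Let $u$ be a solution which is smooth in the closure of a bounded convex domain and vanishes on its boundary. If $f$ is independent of $x^1$, then $|u|u_{11}\le N(d,\sup|u_1|)$.
\end{lemma}

\begin{proof}
Consider a maximum point of $Q=\log(-u)+\log u_{11}+u_1^2/2$. A unimodular change of variables that fixes the vector $e_1$ makes $D^2u$ diagonal there. Differentiating the equation in $x^1$, we get $u^{ij}u_{1ij}=0$ and $u^{ij}u_{11ij}=\sum_{i,j}u_{1ij}^2/(u_{ii}u_{jj})$. For $i\ge2$, the condition $Q_i=0$ reads $u_i/u=-u_{11i}/u_{11}$. It follows that
\[
0\ge u^{ij}Q_{ij}\ge\frac du-\frac{u_1^2}{u^2u_{11}}+u_{11}.
\]
Thus $(|u|u_{11})^2\le d\,|u|u_{11}+u_1^2$ at the maximum point, and the lemma follows.
\end{proof}

By smooth approximation, $D^2_{x'}u$ is locally bounded for every strictly convex solution with $f=f(t)$. The next lemma reduces Proposition \ref{prop:b} to a bound in the opposite direction.

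\begin{lemma}\label{lem:T}
Let $u$ be a strictly convex solution of $\det D^2u=f(t)$ near the origin, with $u\ge0=u(0)$. Assume that for some $c>0$,
\begin{equation}\label{nondeg}
u(x',0)\ge c|x'|^2\quad\text{for small }|x'|.
\end{equation}
Then some blow-up of $u$ is a standard model.
\end{lemma}

\begin{proof}
By \eqref{nondeg} and Lemma \ref{lem:pog}, the slice $S_h\cap\{t=0\}$ is comparable to a ball of radius $\sqrt h$. So the map $T$ in (M2) acts on $\{t=0\}$ as $\sqrt h$ times a matrix which is bounded together with its inverse. We compose $T$ with a bounded admissible map of determinant $\pm1$ to remove this matrix. In this way we obtain a blow-up $U=\lim u_k$, where $u_k(x)=h_k^{-1}u(T_kx)$ and $T_ke=\sqrt{h_k}\,e$ for all tangential $e$.

Fix a tangential unit vector $e$ and put
\[
m=\lim_{r\to0}\operatorname*{ess\,sup}_{B_r}u_{ee},\qquad
\Delta_sg(x)=\frac{g(x+se)+g(x-se)-2g(x)}{s^2}.
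\]
By the definition of $m$, there are $y_k\to0$ and $s_k\to0$ with $\Delta_{s_k}u_k(y_k)\to m$. Moreover, $0\le\Delta_{s_k}u_k\le m+o(1)$ on each bounded set. Hence, on a given large ball, the functions $v_k=m+\epsilon_k-\Delta_{s_k}u_k$ are nonnegative and uniformly bounded for suitable $\epsilon_k\to0$, and $v_k(y_k)\to0$.

If $\tilde u$ is a smooth solution whose right-hand side depends only on $t$, the arithmetic-geometric mean inequality gives $\tilde u^{ij}(x)\tilde u_{ij}(x\pm se)\ge d$. Therefore $\tilde u^{ij}(\Delta_s\tilde u)_{ij}\ge0$. We use this for smooth approximations of $u_k$, with $k$ fixed, and conclude that the inequality in (M4) holds for $v_k$ in the sections of $u_k$. Thus $v_k\to0$ in measure on every section of $U$. Since $\Delta_{s_k}u_k\to U_{ee}$ in the sense of distributions, we get $U_{ee}\equiv m$.

As $e$ is arbitrary, $D^2_{x'}U$ is a constant matrix $A$, and $A>0$ by strict convexity. So $U=\frac12\langle Ax',x'\rangle+l(t)\cdot x'+g(t)$. This is convex in $t$ for every $x'\in\bR^{d-1}$, which forces $l$ to be affine. Hence $U$ is a model. It has $\ell=0$ because $U\ge0=U(0)$, and an admissible map of determinant $1$ turns it into a standard model.
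\end{proof}

We now come to the key lemma.

\begin{lemma}\label{lem3d}
Let $d\le3$, and let $u$ be a strictly convex solution of $\det D^2u=f(t)$ near the origin, with $u\ge0=u(0)$. Then \eqref{nondeg} holds.
\end{lemma}

\begin{proof}
If $d=2$, we replace $u(x^1,t)$ by $u(x^1,t)+(x^2)^2/2$. So let $d=3$. Fix $h$ such that $S_{3h}$ is compactly contained in the domain, and let $\tilde u$ be a smooth approximation of $u$ in $S_{3h}$, sufficiently close to $u$. We keep the letter $f$ for its right-hand side. The constants in this proof may depend on $u$, but not on the choice of $\tilde u$.

By convexity and Lemma \ref{lem:pog}, applied in $\{\tilde u<2h\}$, we have $|D\tilde u|+|D^2_{x'}\tilde u|\le N$ in $S_h$. Let $r>0$ be small. For $(p,t)\in\overline B_r\subset\bR^2\times\bR$ put
\[
w(p,t)=\max\{p\cdot x'-\tilde u(x',t):(x',t)\in\overline S_h\}.
\]
The maximum is attained at a unique point of $S_h$, and $w$ is smooth. In the rest of the proof the subscripts $1,2$ denote derivatives in $p$. Set
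\[
M=D_p^2w,\qquad \rho=\det M,\qquad b=\tr M,\qquad \kappa=\tr M^{-1}=b/\rho.
\]
We have $D_pw=x'$, $w_t=-\tilde u_t$, $M=(D_{x'}^2\tilde u)^{-1}$, and $w_{tt}=-\det D^2\tilde u/\det D^2_{x'}\tilde u$. Consequently
\begin{equation}\label{dual}
w_{tt}+f(t)\rho=0,\qquad |Dw|+\kappa\le N.
\end{equation}
We shall bound $b$ from above.

\textit{Step 1. Differential inequalities.} With $(M^{ij})=M^{-1}$, let
\[
Lg=\frac{g_{tt}}{f\rho}+M^{ij}g_{ij},\qquad \Gamma(g)=\frac{g_t^2}{f\rho}+M^{ij}g_ig_j.
\]
Since $1/\rho\le\kappa^2\le N\kappa$, we have $\Gamma(g)\le N\kappa|Dg|^2$ and $L(|p|^2+t^2)\le N\kappa$. From \eqref{dual} and its first two derivatives in $p_k$ we get
\begin{equation}\label{Lw}
Lw=1,\qquad Lw_k=0,\qquad \rho\,Lw_{kk}=2(w_{12k}^2-w_{11k}w_{22k}).
\end{equation}
We sum the last identity over $k=1,2$ and substitute $w_{111}=b_1-w_{122}$ and $w_{222}=b_2-w_{112}$. This gives
\begin{equation}\label{Lb}
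\rho\,Lb=(4w_{112}^2-2b_2w_{112})+(4w_{122}^2-2b_1w_{122}).
\end{equation}

At a given point we may rotate the variables $p$ so that $M$ is diagonal, with entries $\lambda_1\ge\lambda_2$. Then $\kappa\le2/\lambda_2$. Put $z_{ijk}=w_{ijk}/\sqrt{\lambda_i\lambda_j\lambda_k}$ and $z=z_{122}$. We differentiate $\kappa=\tr M^{-1}$ twice, drop the nonnegative terms containing $w_{ijt}^2$, and use \eqref{Lw} to find
\begin{align*}
L\kappa&\ge\sum_k\frac1{\lambda_k}\Big(2\sum_{i,j}z_{ijk}^2-\frac{Lw_{kk}}{\lambda_k}\Big)\\
&=\sum_k\frac2{\lambda_k}\big(z_{11k}^2+z_{11k}z_{22k}+z_{22k}^2+z_{12k}^2\big)\ge\frac2{\lambda_2}z^2\ge\kappa z^2.
\end{align*}
Next, let $G=\Gamma(w_1)+\Gamma(w_2)$. Then $G\ge b$, $L|D_pw|^2=2G$, and $\Gamma(|D_pw|^2)\le4|D_pw|^2G$. Fix $\mu>0$ with $8\mu\sup|D_pw|^2\le1$, and put
\[
\chi=\log\kappa+\mu|D_pw|^2.
\]
We have $\Gamma(\log\kappa)\le2\Gamma(\chi)+\mu G$, and hence
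\[
L\chi\ge z^2-\Gamma(\log\kappa)+2\mu G\ge z^2+\mu b-2\Gamma(\chi).
\]
By \eqref{dual} we can fix $c_0>0$ so that $\Psi:=c_0e^{4\chi}\le1/12$. Then $\Psi\ge c_0\kappa^4$ and
\begin{equation}\label{LPsi}
L\Psi\ge4\Psi\big(z^2+\mu b+2\Gamma(\chi)\big).
\end{equation}

\textit{Step 2. The cut-off function.} Let
\[
\eta=1+w-w(0)-N_1(|p|^2+t^2),
\]
where $N_1$ is so large that $\eta<0$ on $\partial B_r$. Then $\eta(0)=1$ and $|\eta|+|D\eta|\le N$. Since $Lw=1$, we have, where $\eta>0$,
\begin{equation}\label{Leta}
\Gamma(\log\eta)\le N\kappa\eta^{-2},\qquad L\log\eta\ge\eta^{-1}-N\kappa\eta^{-2}.
\end{equation}

\textit{Step 3. The maximum principle.} The function
\[
Q=\log b+5\log\eta+\Psi
\]
attains its maximum in the open set $B_r\cap\{\eta>0\}$. We work at a maximum point, where $M$ is made diagonal as above. There
\begin{equation}\label{crit}
D\log b=-5D\log\eta-4\Psi D\chi.
\end{equation}
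For the first bracket in \eqref{Lb}, completing the square gives
\[
\frac{4w_{112}^2-2b_2w_{112}}{b\rho}\ge-\frac\kappa4\Big(\frac{b_2}b\Big)^2\ge-\frac12\Gamma(\log b).
\]
For the second bracket we use \eqref{crit} and $w_{122}/\rho=z/\sqrt{\lambda_1}$:
\begin{align*}
\frac{4w_{122}^2-2b_1w_{122}}{b\rho}
&=\frac{4w_{122}^2}{b\rho}+\frac{10\,\eta_1w_{122}}{\eta\rho}+8\Psi\frac{\chi_1}{\sqrt{\lambda_1}}\,z\\
&\ge-\frac{25}4\,\frac{\kappa\eta_1^2}{\eta^2}-4\Psi\big(\Gamma(\chi)+z^2\big).
\end{align*}
By \eqref{crit} again, and because $\Psi\le1/12$,
\[
\tfrac32\Gamma(\log b)\le75\,\Gamma(\log\eta)+48\Psi^2\Gamma(\chi)\le N\kappa\eta^{-2}+4\Psi\Gamma(\chi).
\]
Since $L\log b=Lb/b-\Gamma(\log b)$, these three inequalities yield
\[
L\log b\ge-N\kappa\eta^{-2}-4\Psi\big(z^2+2\Gamma(\chi)\big).
\]
Together with \eqref{LPsi} and \eqref{Leta}, this gives
\[
0\ge LQ\ge\frac5\eta+4\mu c_0\kappa^4b-\frac{N\kappa}{\eta^2}.
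\]
Keeping only the first positive term, we get $\kappa\ge\eta/N$. Keeping only the second, we get $b\le N\kappa^{-3}\eta^{-2}\le N\eta^{-5}$. Hence $\max Q\le N$.

It follows that $D_p^2w\le NI$ in a fixed ball $B_{r'}$ on which $\eta\ge1/2$. Now let $\tilde u\to u$. The limit of $w(\cdot,0)$ vanishes at $p=0$ together with its gradient, so it is at most $N|p|^2$ for $|p|\le r'$. Thus $u(x',0)\ge p\cdot x'-N|p|^2$ for such $p$, and the choice $p=x'/(2N)$ gives \eqref{nondeg}.
\end{proof}

\begin{remark}
In any dimension, at a point where $M=I$, one has $Lw_{11}=|\partial_1M|^2-(\tr\partial_1M)^2$. The condition $w_{111}=0$ forces this to be nonnegative only if $M$ has order at most two. This is why the proof is restricted to $d\le3$.
\end{remark}

The last lemma holds in all dimensions. Its proof is the monotonicity formula of \cite{CT}, written with an exponential weight.

\begin{lemma}\label{lem:mono}
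Let $U\ge0=U(0)$ be a solution of $\det D^2U=f_0$ in $\bR^d$, where $f_0$ is constant in each of the half-spaces $\{\pm t>0\}$. Then every blow-up of $U$ is homogeneous of degree two.
\end{lemma}

\begin{proof}
Put $y=DU(x)$, $W=x\cdot y$, and $d\omega=f_0\,dx$. For $r>0$ let
\[
I(r)=\int e^{-W/r}\,d\omega,\qquad J_U(r)=r^{-d/2}I(r).
\]
Since $W\ge U$ and $|S_h|\le Nh^{d/2}$, the function $J_U$ is bounded.

The map $x\mapsto y$ is a homeomorphism onto an open convex set containing $0$. Its inverse is the gradient of the Legendre transform of $U$, and it carries $\omega$ to the Lebesgue measure. Outside the null set $\{t=0\}$ it is smooth, with differential $H=D^2U>0$. By convexity, $W$ is nondecreasing along rays from the origin, both as a function of $x$ and as a function of $y$. If $g\ge0$ is nonincreasing on $(0,a)$ and $g'$ is its a.e.\ derivative, then
\[
\int_0^a(-sg'(s))\,s^{d-1}\,ds\le d\int_0^ag(s)\,s^{d-1}\,ds.
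\]
We apply this to $e^{-W/r}$ in polar coordinates, first in $x$ and then in $y$. As $f_0$ is constant on rays, we obtain
\begin{align*}
rd\,I(r)&\ge\int e^{-W/r}\big(W+\langle Hx,x\rangle\big)\,d\omega,\\
rd\,I(r)&\ge\int e^{-W/r}\big(W+\langle H^{-1}y,y\rangle\big)\,d\omega.
\end{align*}
The two brackets add up to $4W+E$, where $E=\langle H^{-1}(Hx-y),Hx-y\rangle\ge0$. Also $r^2I'(r)=\int e^{-W/r}W\,d\omega$. Hence
\begin{equation}\label{mono}
J_U'(r)\le-\tfrac14r^{-d/2-2}\int e^{-W/r}E\,d\omega.
\end{equation}
In particular, $J_U(0+)$ exists and is finite.

Let $V=\lim U_k$ be a blow-up, where $U_k=h_k^{-1}U(T_kx)$. Then $U_k$ and $V$ solve the same equation as $U$, and $J_{U_k}(r)=J_U(h_kr)$. We have $DU_k\to DV$ locally uniformly, and $x\cdot DU_k\ge U_k\ge c|x|-1$ for some $c>0$ and all large $k$. By dominated convergence, $J_V\equiv J_U(0+)$. Now \eqref{mono}, applied to $V$, shows that $D^2V(x)x=DV(x)$ for $t\ne0$. So $V$ is homogeneous of degree two.
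\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:b}]
For $d\le3$, combine Lemmas \ref{lem3d} and \ref{lem:T}. If $f$ has one-sided limits at $0$, then any blow-up $U$ of $u$ satisfies the assumptions of Lemma \ref{lem:mono}. A blow-up $V$ of $U$ is then homogeneous of degree two and positive outside the origin, so it satisfies \eqref{nondeg}. By Lemma \ref{lem:T}, some blow-up of $V$ is a standard model, and it is also a blow-up of $u$.
\end{proof}

\section{The proofs: Schauder estimates}\label{sec:s}

We first show that a solution which is close to a model becomes closer to a model at a smaller scale. Here $d\ge2$ and the profile are arbitrary.

\begin{lemma}\label{lem:flat}
There is $N=N(d,\nu)$ such that for every $\theta\in(0,1/N)$ there is $\epsilon_0=\epsilon_0(d,\nu,\theta)\in(0,1)$ with the following property. Let $P$ be a model with profile $\phi$ and $(\nu/2)I\le D^2P\le(2/\nu)I$. Let $u$ be a solution in $B_1$ with
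\[
\sup_{B_1}|u-P|\le\epsilon\le\epsilon_0,\qquad \|f-\phi\|_{L_d(B_1)}\le\epsilon_0\epsilon.
\]
Then there is a model $P'$ with profile $\phi$ such that
\begin{gather*}
\sup_{B_\theta}|u-P'|\le N\theta^3\epsilon,\\
|(P'-P)(0)|+|D(P'-P)(0)|+\sup_{\bR^d}|D^2(P'-P)|\le N\epsilon.
\end{gather*}
\end{lemma}

\begin{proof}
After subtracting an affine function and making an admissible rescaling with controlled distortion, we may assume that $P=P_\phi$.

\textit{Step 1. Freezing the right-hand side.} Replacing $\phi$ by a mollification changes $\|f-\phi\|_{L_d(B_1)}$, and the values in $B_1$ of the models considered, by an arbitrarily small amount. So we may assume that $\phi$ is smooth. Let $\tilde u$ and $\zeta$ be the convex solutions in $B_{3/4}$ of
\[
\det D^2\tilde u=\phi,\qquad \det D^2\zeta=|f^{1/d}-\phi^{1/d}|^d,
\]
with $\tilde u=u$ and $\zeta=0$ on $\partial B_{3/4}$. Minkowski's determinant inequality and the comparison principle give $u+\zeta\le\tilde u$ and $\tilde u+\zeta\le u$. By the Alexandrov estimate,
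\begin{equation}\label{freeze}
|u-\tilde u|\le|\zeta|\le N\epsilon_0\epsilon.
\end{equation}
For small $\epsilon_0$ we thus have $|\tilde u-P|\le2\epsilon$. By convexity, the subgradients of $\tilde u$ in $B_{1/2}$ differ from $DP$ by at most $N\sqrt\epsilon$. Hence the sections of $\tilde u$, like those of $P$, satisfy
\begin{equation}\label{round}
B_{\sqrt h/N}(x_0)\subset S_h(x_0)\subset B_{N\sqrt h}(x_0)
\end{equation}
for $x_0\in B_{1/2}$ and $N\epsilon\le h\le1/N$. By (M1), $\tilde u$ is smooth in $B_{1/2}$.

\textit{Step 2. Almost H\"older continuity.} Put $v=(\tilde u-P)/\epsilon$, so that $|v|\le2$. Since $\det D^2\tilde u=\det D^2P$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{twosided}
\tilde u^{ij}v_{ij}\le0\le P^{ij}v_{ij}.
\end{equation}
Let $x_0\in\overline B_{1/4}$ and $N\sqrt\epsilon\le r\le1/4$, and let $m_-$ and $m_+$ be the infimum and supremum of $v$ in $B_r(x_0)$. By \eqref{twosided}, we can apply (M4) to $v-m_-$ in the sections of $\tilde u$, and to $m_+-v$ in the sections of $P$. Let $c=c(d,\nu)>0$ be small. One of these two functions is at least $(m_+-m_-)/2$ on half of $B_{cr}(x_0)$. In view of \eqref{round}, its infimum in $B_{cr}(x_0)$ is then at least $(m_+-m_-)/N$. So $\osc_{B_{cr}(x_0)}v\le(1-1/N)\osc_{B_r(x_0)}v$. By iteration, there is $\alpha=\alpha(d,\nu)\in(0,1)$ such that
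\begin{equation}\label{almost}
|v(x)-v(y)|\le N(|x-y|+\sqrt\epsilon)^\alpha,\qquad x,y\in\overline B_{1/4}.
\end{equation}

\textit{Step 3. Linearization.} Let $\bar v$ solve
\[
\bar v_{tt}+\phi(t)\Delta_{x'}\bar v=0\ \text{ in }B_{1/4},\qquad \bar v=v\ \text{ on }\partial B_{1/4}.
\]
The equation is the same as $P^{ij}\bar v_{ij}=0$, and its coefficients do not depend on $x'$. By the interior estimates for tangential derivatives in \cite[Sect.~3]{DK11}, we have $|D^j_{x'}\bar v|\le N(j,d,\nu)s^{-j}$ in $B_{1/4-s}$. The equation and interpolation in $t$ then give
\begin{equation}\label{lin}
|D_t^iD^j_{x'}\bar v|\le N(j,d,\nu)s^{-i-j}\quad\text{in }B_{1/4-s},\quad i=0,1,2,\ \ j\ge0.
\end{equation}

Take $s=\epsilon^{1/5}$. From \eqref{almost} and the usual boundary barrier in a ball we get $|v-\bar v|\le Ns^{\alpha/2}$ on $\partial B_{1/4-s}$. Let
\[
Z=P+\epsilon\bar v+N_1\epsilon^2s^{-4}(|x|^2-1).
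\]
By \eqref{lin}, $Z$ is convex in $B_{1/4-s}$ when $\epsilon_0$ is small. Expanding $\log\det$ at $D^2P$, we find
\[
\log\det D^2Z\ge\log\phi+2N_1\epsilon^2s^{-4}-N\big(\epsilon s^{-2}+N_1\epsilon^2s^{-4}\big)^2\ge\log\phi,
\]
provided that we first choose $N_1$ large and then $\epsilon_0$ small. The comparison principle yields $Z-N\epsilon s^{\alpha/2}\le\tilde u$ in $B_{1/4-s}$. On the other hand, $v\le\bar v$ by \eqref{twosided}. Therefore
\begin{equation}\label{close}
|v-\bar v|\le N\epsilon^{\alpha/10}\quad\text{in }B_{1/8}.
\end{equation}

\textit{Step 4. The new model.} Let $q$ be the second-order Taylor polynomial of $\bar v(\cdot,0)$ at $0$, and let $l$ be the first-order Taylor polynomial of $\bar v_t(\cdot,0)$. By \eqref{lin} their coefficients are bounded, and $\Delta_{x'}\bar v$ is Lipschitz continuous in $B_{1/8}$. Integrating the equation twice in $t$, we obtain
\[
|\bar v-\bar P|\le N|x|^3\ \text{ in }B_{1/8},\qquad \bar P:=q(x')+t\,l(x')-(\Delta q)\Phi(t).
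\]
Let $P'$ be the model \eqref{model} with
\[
A=I+\epsilon D^2q,\qquad \xi=-\epsilon Dl,\qquad \ell=\epsilon\big(q(0)+Dq(0)\cdot x'+l(0)t\big).
\]
Then $|P'-P-\epsilon\bar P|\le N\epsilon^2$ in $B_1$, and $P'-P$ obeys the required bounds. By \eqref{freeze} and \eqref{close},
\[
|u-P'|\le N\epsilon\big(\theta^3+\epsilon_0+\epsilon^{\alpha/10}\big)\quad\text{in }B_\theta.
\]
It remains to take $\epsilon_0$ small in terms of $\theta$.
\end{proof}

\begin{lemma}\label{lem:iter}
There are $\epsilon_1,N>0$, depending only on $d,\nu,\delta$, with the following property. Let $\phi$ be a profile, and let $u$ be a solution in $B_1$ with
\[
\sup_{B_1}|u-P_\phi|\le\epsilon_1,\qquad \|f-\phi\|_{L_d(B_r)}\le\epsilon_1r^{1+\delta}\quad(0<r\le1).
\]
Then there is a model $P$ with profile $\phi$ such that $N^{-1}I\le D^2P\le NI$ and $|u-P|\le N|x|^{2+\delta}$ in $B_1$.
\end{lemma}

\begin{proof}
Let $N$ be as in Lemma \ref{lem:flat}. Fix $\theta<1/N$ with $N\theta^3\le\theta^{2+\delta}$, and take the corresponding $\epsilon_0$. Choose $\epsilon\le\epsilon_0$ with $N\epsilon\sum_{k\ge0}\theta^{k\delta}\le\nu/2$, and put $\epsilon_1=\epsilon_0\epsilon$. Starting from $P_0=P_\phi$, we apply Lemma \ref{lem:flat} successively to $\theta^{-2k}u(\theta^kx)$, with profile $\phi(\theta^kt)$ and with $\epsilon\theta^{k\delta}$ in place of $\epsilon$. This produces models $P_k$ with profile $\phi$ such that
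\begin{gather*}
\sup_{B_{\theta^k}}|u-P_k|\le\epsilon\theta^{k(2+\delta)},\qquad \sup_{\bR^d}|D^2(P_{k+1}-P_k)|\le N\epsilon\theta^{k\delta},\\
|D^j(P_{k+1}-P_k)(0)|\le N\epsilon\theta^{k(2+\delta-j)},\quad j=0,1.
\end{gather*}
The choice of $\epsilon$ keeps $D^2P_k$ between $(\nu/2)I$ and $(2/\nu)I$. The limit $P$ of the $P_k$ has the required properties.
\end{proof}

Proposition \ref{prop:b} allows us to remove the assumption that $u$ is close to a model.

\begin{proposition}\label{prop:p}
Let $u$ be a normalized solution with domain $D$, and let $\phi$ be a profile. If $d\ge4$, assume that the total variation of $\phi$ is at most $K$. There are $\epsilon_2,N>0$, depending only on $d,\nu,\delta,K$, such that if
\begin{equation}\label{H}
\|f-\phi\|_{L_d(B_r\cap D)}\le\epsilon_2r^{1+\delta}\quad\text{for all }r>0,
\end{equation}
then there is a model $P$ with profile $\phi$ satisfying
\begin{equation}\label{exp}
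N^{-1}I\le D^2P\le NI,\qquad |u-P|\le N|x|^{2+\delta}\ \text{ in }B_{1/N}.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are $u_k,f_k,\phi_k$ satisfying \eqref{H} with $\epsilon_2=1/k$, for which \eqref{exp} fails with $N=k$. By (M3) we may assume that $u_k$ converges to a normalized solution $u$, and that $\phi_k$ converges weakly* to a profile $\phi$. If $d\ge4$, then $\phi$ has bounded variation by Helly's theorem. By \eqref{H}, $\det D^2u=\phi(t)$.

By Proposition \ref{prop:b}, some sequence $h_j^{-1}u(T_jx)$ converges to a standard model. Its profile is the weak* limit of $\phi(\tau(T_j)\,\cdot)$. Weak* convergence of profiles implies locally uniform convergence of the standard models. So there are $h>0$ and an admissible $T$, with $|\det T|=h^{d/2}$ and $TB_1\subset B_{1/(2R)}$, such that
\[
\sup_{B_1}|h^{-1}u(Tx)-P_{\phi(\tau\cdot)}(x)|\le\epsilon_1/2,\qquad\tau=\tau(T).
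\]
We now keep $h$ and $T$ fixed. For all large $k$, the function $h^{-1}u_k(Tx)$ and the profile $\phi_k(\tau\,\cdot)$ satisfy both assumptions of Lemma \ref{lem:iter}. Scaling back, we obtain \eqref{exp} for $u_k$ with a constant independent of $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm1} and \ref{thm2}]
Let $x_0=(x_0',t_0)\in\Omega'$. Put $\phi(t)=f(x_0',t_0+t)$ for $|t|$ less than half the distance from $\Omega'$ to $\partial\Omega$, and extend $\phi$ by its values at the two endpoints. Normalize $u$ in a small section $S_h(x_0)$ as in (M2). By (M1), $\|T\|\le Nh^\sigma$, and
\[
|f(x_0+Tx)-\phi(\tau t)|\le K\|T\|^\delta|x|^\delta.
\]
Hence \eqref{H} holds for the normalized solution and the profile $\phi(\tau\,\cdot)$, if $h$ is a small universal constant. For this $h$, both $T$ and $T^{-1}$ are universally bounded, since $|\det T|=h^{d/2}$.

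By Proposition \ref{prop:p}, there is a function $P_{x_0}$, the sum of a quadratic polynomial and a function of $t$, such that
\begin{equation}\label{exp2}
N^{-1}I\le D^2P_{x_0}\le NI,\qquad |u-P_{x_0}|\le N|x-x_0|^{2+\delta}\ \text{ in }B_{1/N}(x_0).
\end{equation}
Thus, for $|y|$ less than a universal constant, $u(x_0+y)+u(x_0-y)-2u(x_0)$ lies between $N^{-1}|y|^2$ and $N|y|^2$. This proves that $u\in C^{1,1}(\Omega')$, together with the first part of \eqref{est}.

Let $i<d$ and $j\le d$, and let $\Delta^{ij}_r$ be the product of the forward difference quotients with step $r$ in the directions $e_i$ and $e_j$. This operator annihilates functions of $t$. So $\Delta_r^{ij}P_{x_0}$ is a constant $a_{ij}(x_0)$, independent of $r$. By \eqref{exp2}, for small $r$,
\[
|\Delta^{ij}_ru(x)-a_{ij}(x_0)|\le Nr^\delta\quad\text{whenever }|x-x_0|\le r.
\]
Taking $x=x_0$ and letting $r\to0$, we see that $D_{ij}u=a_{ij}$ a.e. If $x_1\in\Omega'$ and $r=|x_1-x_0|$ is small, we use the last inequality at $x=x_1$ for both centers $x_0$ and $x_1$. This gives $|a_{ij}(x_1)-a_{ij}(x_0)|\le Nr^\delta$. As $a_{ij}$ is bounded, $[DD_{x'}u]_{\delta;\Omega'}\le N$. Finally,
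\[
u_{tt}=\frac f{\det D^2_{x'}u}+\big\langle(D_{x'}^2u)^{-1}D_{x'}u_t,D_{x'}u_t\big\rangle\quad\text{a.e.},
\]
and therefore $[u_{tt}]_{x',\delta;\Omega'}\le N$. The theorems are proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $u\ge0=u(0)$. Let $u_h(x)=h^{-1}u(T_hx)$ be the normalization of $u$ in $S_h$. These sections exhaust $\bR^d$ as $h\to\infty$, so $T_h^{-1}\to0$. Theorem \ref{thm1} or \ref{thm2} applies to $u_h-1$, with constants independent of $h$. Hence $H=D^2_{x'}u$ and $H_h=D^2_{x'}u_h$ are continuous and positive definite, and for each fixed $x$,
\[
H_h(0)\ge N^{-1}I,\qquad H_h(T_h^{-1}x)-H_h(0)\to0\quad\text{as }h\to\infty.
\]
Since $T_h$ is admissible, the matrices $H(0)^{-1}H(x)$ and $H_h(0)^{-1}H_h(T_h^{-1}x)$ are similar. So all eigenvalues of the former equal $1$, which means that $H(x)=H(0)$. As at the end of the proof of Lemma \ref{lem:T}, it follows that $u$ is a model.
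\end{proof}

\section{Curved interfaces}\label{sec:c}

\begin{proof}[Proof of Theorem \ref{thm4} i)]
Let $x_0\in\Omega'$, and let $\Pi_{x_0}$ be the tangent plane to the graph of $\psi$ at $(x_0',\psi(x_0'))$. Let $\bar f$ be equal to $f_+(x_0)$ above $\Pi_{x_0}$ and to $f_-(x_0)$ below it. The region between $\Pi_{x_0}$ and the graph meets $B_r(x_0)$ in a set of measure at most $N\epsilon r^{d+\delta}$. Outside this region, $|f-\bar f|\le K|x-x_0|^\delta$.

Rotate the coordinates so that $\Pi_{x_0}$ is horizontal. Then $\bar f$ becomes a profile with a single jump. After normalizing $u$ in $S_h(x_0)$, the left-hand side of \eqref{H} is at most
\[
N\|T\|^\delta r^{1+\delta}+N(h)\,\epsilon^{1/d}r^{1+\delta/d},\qquad r\le R.
\]
We choose first $h$ and then $\epsilon$ small, and apply Proposition \ref{prop:p} with $\delta/d$ in place of $\delta$. We obtain \eqref{exp2} with exponent $2+\delta/d$, where now $P_{x_0}$ is a quadratic polynomial on each side of $\Pi_{x_0}$. The two-sided bound for $D^2u$ follows as before.

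Let $x_0,x_1\in\Omega'$ lie above the graph, with $r=|x_0-x_1|$ small. Each $x_i$ lies above $\Pi_{x_i}$, and $D^2u(x_i)$ is the Hessian of $P_{x_i}$ on that side. The upward unit normals $n_0,n_1$ of the two planes differ by at most $N\epsilon r^\delta$. So the ball $B_r(x_0+4rn_0)$ lies above both planes. In this ball $P_{x_0}-P_{x_1}$ is a quadratic polynomial bounded by $Nr^{2+\delta/d}$. Hence $|D^2u(x_0)-D^2u(x_1)|\le Nr^{\delta/d}$. Points below the graph are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} ii)]
It suffices to treat $d=2$, since we may add $(x^j)^2/2$ in each further variable. We construct the partial Legendre transform $w(p,t)$ of the solution.

Let $\gamma=1/(1+\delta)\in(1/2,1)$, and fix $\theta_-\in(\pi/(2\gamma),\pi)$. Both $\tan\theta_-$ and $\tan\gamma\theta_-$ are negative. So there is $\theta_+\in(0,\pi/2)$ with
\begin{equation}\label{match}
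\tan\theta_+\tan\gamma\theta_+=\tan\theta_-\tan\gamma\theta_-.
\end{equation}
Put $\mu=-\tan\theta_-/\tan\theta_+>0$ and
\[
\zeta_+=t+ip/\mu,\qquad\zeta_-=-t+ip,\qquad f_+=\mu^2,\qquad f_-=1.
\]
The sectors $\Sigma_\pm=\{|\arg\zeta_\pm|\le\theta_\pm\}$ cover the $(p,t)$-plane and meet along the two rays $|p|=\mu t\tan\theta_+$, $t\ge0$. Define
\[
w=-A_\pm\operatorname{Re}\zeta_\pm^{1+\gamma}\quad\text{in }\Sigma_\pm,
\]
where $A_\pm>0$. In $\Sigma_\pm$ we have $w_{tt}+f_\pm w_{pp}=0$. Moreover, $w_{pp}$ is a positive multiple of $\operatorname{Re}\zeta_\pm^{\gamma-1}$, which is positive because $(1-\gamma)\theta_\pm<\pi/2$.

On the common ray with $p>0$, both one-sided values of $w_p$ are positive. There the ratio $w_p/w_t$ equals $-\mu^{-1}\tan\gamma\theta_+$ from the side of $\Sigma_+$, and $\tan\gamma\theta_-$ from the side of $\Sigma_-$. These agree by \eqref{match}. So we can choose $A_+/A_-$ to make $Dw$ continuous across this ray. By Euler's identity $w$ is then continuous as well, and since $w$ is even in $p$, the same is true on the other ray.

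Thus $w\in C^1(\bR^2)$ is strictly convex and superlinear in $p$, and concave in $t$. It is locally $C^{1,1}$ away from the origin, with $w_{pp}$ locally bounded away from zero. Let
\[
u(x^1,t)=\max_p\,\big(px^1-w(p,t)\big).
\]
Then $u$ is convex and $C^1$, it is locally $C^{1,1}$ away from the origin, and $\det D^2u=-w_{tt}/w_{pp}$ a.e. Since $x^1=w_p$ is homogeneous of degree $\gamma$, the two rays are mapped onto a curve $t=c|x^1|^{1+\delta}$ with $c>0$, and $\Sigma_+$ onto the region above it. Hence $u$ is a solution of $\det D^2u=f$ in $\bR^2$, and it is strictly convex by (M1). Finally,
\[
u(0,t)=-w(0,t)=A_\pm|t|^{1+\gamma}\quad\text{for }\pm t>0,
\]
so $u$ is not $C^{1,1}$ near the origin. The proof is complete.
\end{proof}

\end{document}
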